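\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Complexity without uniform recurrence]{Complexity up to $2n$ and beyond in the absence of uniform recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ormes and Pavlov proved that a two-sided sequence which is neither uniformly recurrent nor eventually periodic in both directions satisfies $\limsup (c_n-1.5n)=\infty$. We raise the threshold to $2n$, with an explicit list of exceptions. That is, we find all sequences with $c_n\le 2n+O(1)$ which are not uniformly recurrent, together with their complexity functions, and we show that the classification stops at exactly this point. We also prove that a pair $\alpha=\liminf c_n/n$, $\beta=\limsup c_n/n$ with $1\le\alpha\le 2$ occurs under the hypotheses of Ormes and Pavlov if and only if $\beta\ge 3\alpha/(\alpha+1)$. For $\alpha>2$ we determine how small $\beta-\alpha$ can be, up to a factor $O(\log\alpha)$.
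\end{abstract}

\maketitle

\section{Introduction}

The \textbf{word complexity function} $c_n(x)$ of a two-sided sequence $x$ over a finite alphabet counts its subwords of length $n$. By the Morse--Hedlund theorem, $c_n(x)\ge n+1$ unless $x$ is periodic. This paper concerns the additional complexity which is forced when $x$ fails to be \textbf{uniformly recurrent}, that is, when its orbit closure is not minimal. The basic result is the following.

\begin{theorem}[Ormes and Pavlov \cite{OP}]\label{OPthm}
Every sequence $x$ which is neither uniformly recurrent nor eventually periodic in both directions satisfies $\limsup(c_n(x)-1.5n)=\infty$.
\end{theorem}

They also constructed such sequences with $c_n(x)<1.5n+g(n)$ for large $n$, where $g$ tends to infinity as slowly as desired. For recurrent $x$, Dykstra, Ormes and Pavlov \cite{DOP} replaced $1.5n$ by $2.5n$ when the orbit closure properly contains an infinite minimal subshift, and by $3n$ when it contains two minimal subshifts. Creutz and Pavlov \cite{CP} described the structure of minimal subshifts with $\limsup c_n/n<1.5$.

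These results do not say which non-minimal systems lie between $1.5n$ and $2n$. We show that they all come from one construction. Let $P$ be a primitive word (one which is not a power of a shorter word), and let $U_0$ be a nonempty word which is not a power of $P$. Given integers $1\le a_0<a_1<\cdots$ and $m_k\ge1$, put
\[
U_{k+1}=(U_kP^{a_k})^{m_k}U_k .
\]
The words $U_k$ converge to a one-sided sequence $U_\infty$. We call the orbit closure of $\ldots PPP.U_\infty$ a \textbf{ruler subshift}. The examples of \cite{OP} have $P=0$, $U_0=1$ and $m_k=1$.

A subshift $S$ is \textbf{quasi-Sturmian} if it is infinite and minimal and $c_n(S)-n$ is bounded. Such subshifts are known to be morphic images of Sturmian subshifts (see \cite{Cas98}, \cite{paul}).

\begin{theorem}\label{mainthm}
Let $x$ be a sequence which is not uniformly recurrent. Then $\limsup(c_n(x)-2n)<\infty$ if and only if one of the following holds.
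\begin{enumerate}
\item[(i)] $x$ is eventually periodic in both directions.
\item[(ii)] In one direction $x$ eventually agrees with a point of a quasi-Sturmian subshift $S$, and in the other it eventually agrees with a point of $S$ or with a periodic sequence.
\item[(iii)] The orbit closure of $x$ is a ruler subshift with $\sup_k(|U_k|-a_k|P|)<\infty$.
\end{enumerate}
\end{theorem}

As a consequence we obtain every complexity function in this range.

\begin{theorem}\label{functions}
Let $f:\mathbb N\to\mathbb N$ with $f(n)-2n$ bounded above. There is a sequence $x$, not uniformly recurrent, with $c_n(x)-f(n)$ eventually constant if and only if either $f(n)-n$ is eventually constant or, for all large $n$,
\begin{equation}\label{formula}
f(n+1)-f(n)=1+\#\{k: a_k<n\le a_k+h_{k+1}-h_k\},
\end{equation}
where $a_k,h_k,m_k$ are positive integers with $a_{k+1}>a_k$ and $h_{k+1}=h_k+m_k(a_k+h_k)$.
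\end{theorem}

New structures appear as soon as any unbounded function is added to $2n$.

\begin{theorem}\label{mainex}
Let $g:\mathbb N\to\mathbb R$ be nondecreasing and unbounded. There is a recurrent sequence $x$, not uniformly recurrent, whose orbit closure is not a ruler subshift and which satisfies $c_n(x)<2n+g(n)$ for all large $n$.
\end{theorem}

Our other results strengthen Theorem~\ref{OPthm} without assuming any upper bound on the complexity.

\begin{theorem}\label{ineq}
If $x$ is neither uniformly recurrent nor eventually periodic in both directions, then $c_n=c_n(x)$ satisfies $c_n-n\to\infty$, and there is a constant $p$ such that
\[
c_{n+c_n}\ge 3c_n-p\quad\text{for infinitely many }n.
\]
\end{theorem}

With $N=n+c_n$, the inequality reads $c_N-1.5N\ge1.5(c_n-n)-p$, so it contains Theorem~\ref{OPthm}. Creutz \cite[Theorem 3.2]{Cr} proved an estimate of similar shape for a class of rank-one subshifts with bounded spacers, which are minimal.

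For $1\le\alpha\le\beta\le\infty$, call the pair $(\alpha,\beta)$ \textbf{attainable} if some $x$ satisfying the hypotheses of Theorem~\ref{OPthm} has $\liminf c_n(x)/n=\alpha$ and $\limsup c_n(x)/n=\beta$. Write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer.

\begin{theorem}\label{spectrum}
\
\begin{enumerate}
\item[(a)] For $1\le\alpha\le2$, the pair $(\alpha,\beta)$ is attainable if and only if
\[
\beta\ge\frac{3\alpha}{\alpha+1}.
\]
\item[(b)] For $2\le\alpha<\infty$, the pair $(\alpha,\beta)$ is attainable
\[
\text{if}\quad\beta-\alpha\ge\frac{8\|\alpha\|}{\alpha},\qquad\text{and only if}\quad \beta-\alpha\ge\frac{\|\alpha\|}{270\,\alpha\log_2\alpha}.
\]
\end{enumerate}
In both parts the examples can be taken to be recurrent.
\end{theorem}

The set of pairs $(\alpha,\beta)$ arising from arbitrary infinite words is called the Heinis spectrum. Heinis \cite{heinis} proved that $\beta\ge3-2/\alpha$, and Turki \cite{turki} determined the cases of equality. Together with Theorem~\ref{OPthm}, this gave $\beta\ge\max(3/2,\,3-2/\alpha)$ for attainable pairs. Part (a) is strictly stronger for every $\alpha\in(1,2)$. Erazo and Moreira \cite{EM} proved that the Heinis spectrum has nonempty interior, using recurrent words whose runs of $0$s are arranged like the gaps of a Cantor set. Our examples for (a) are of the same kind, and we claim no novelty for their existence when $\beta\le2$.

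The necessary condition in (b) holds for every subshift. It is a quantitative form of the known fact that a finite limit of $c_n/n$ is an integer (see \cite{Cas24}, \cite{CN}). Its proof adapts a counting argument of Kempa and Kociumaka \cite{KK} from data compression. For non-integer $\alpha>2$ we do not find the exact boundary of the attainable set, and we do not know whether the logarithm is needed.

\section{Definitions}

Sequences are two-sided unless stated otherwise. We write $x[i,j)$ for $x(i)\ldots x(j-1)$.

\begin{definition}
A \textbf{subshift} is a nonempty closed subset of $A^{\mathbb Z}$, with $A$ finite, which is invariant under the shift $\sigma$ and its inverse. It is \textbf{minimal} if it contains no other subshift.
\end{definition}

Every subshift contains a minimal one. Distinct minimal subshifts are disjoint, and so they share no sufficiently long word.

\begin{definition}
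For a subshift or sequence $X$, let $W(X)$ be the set of its subwords and $W_n(X)$ the set of those of length $n$. Put $c_n(X)=|W_n(X)|$ and $s_n(X)=c_{n+1}(X)-c_n(X)$. A \textbf{follower} of a word $w$ is a letter $a$ with $wa\in W(X)$, and $w$ is \textbf{right-special} if it has at least two followers.
\end{definition}

Suffixes of right-special words are right-special. If $\deg w$ denotes the number of followers of $w$ in a subshift $X$, then
\begin{equation}\label{rs}
s_n(X)=\sum_{w\in W_n(X)}(\deg w-1).
\end{equation}
We use the Morse--Hedlund theorem in the following form (see \cite{CN}). For an infinite subshift, and for a one-sided sequence which is not eventually periodic, $s_n\ge1$ and $c_n\ge n+1$ for all $n$.

\begin{definition}
A sequence is \textbf{recurrent} if each of its subwords occurs infinitely often, and \textbf{uniformly recurrent} if each occurs in all of its sufficiently long subwords.
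\end{definition}

If $x$ is recurrent and $u,v\in W(x)$, then $uwv\in W(x)$ for some $w$. To see this, take two distant occurrences of a word containing both $u$ and $v$.

\begin{definition}
The \textbf{Rauzy graph} $\Gamma_n(X)$ has vertex set $W_n(X)$ and edge set $W_{n+1}(X)$. Each edge leads from its prefix to its suffix.
\end{definition}

If $X$ is the orbit closure of $x$, then $\Gamma_n(X)$ is connected. It is strongly connected if $x$ is recurrent.

\begin{definition}
The subshift $\omega(x)$ is the set of limit points of $\sigma^nx$ as $n\to+\infty$.
\end{definition}

If $\omega(x)$ is finite, then $x$ is eventually periodic to the right. Indeed, for some $n$ no $n$-letter word is right-special in $\omega(x)$, and all $(n+1)$-letter subwords far enough to the right in $x$ belong to $W(\omega(x))$.

\section{Proofs}

Unless stated otherwise, $X$ is the orbit closure of $x$, so that $W(X)=W(x)$.

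\subsection{Words outside a subsystem}

Let $Z\subsetneq X$ be a subshift. Call a word of $W(X)$ \textbf{internal} if it lies in $W(Z)$, and \textbf{external} otherwise. A word containing an external word is external. Let $d_n=c_n(X)-c_n(Z)$ be the number of external words of length $n$, and fix one external word $f$.

\begin{lemma}\label{one}
For $n\ge|f|$ we have $d_{n+1}-d_n\ge1$.
\end{lemma}

\begin{proof}
Some edge of $\Gamma_n(X)$ joins an internal vertex and an external vertex, and this edge is external. If it starts at the internal vertex, then choosing an outgoing edge at each external vertex gives $d_n$ further external edges. Otherwise, use incoming edges.
\end{proof}

\begin{theorem}\label{relative}
If $x$ is recurrent, then there are infinitely many $n$ such that $d_{i+1}-d_i\ge2$ for all $i$ with $n\le i<n+d_n$. In particular $d_{n+d_n}\ge3d_n$ for these $n$, and $d_n-n\to\infty$.
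\end{theorem}

\begin{proof}
Let $T=\{n\ge|f|:d_{n+1}-d_n=1\}$. By Lemma~\ref{one}, we may assume that $T$ is infinite.

Let $n\in T$. By strong connectivity, some edge of $\Gamma_n(X)$ leads from an internal vertex to an external one. There are only $d_n+1$ external edges, so this edge is unique and every external vertex has exactly one outgoing edge. By strong connectivity again, the path which starts with this edge visits every external vertex exactly once and then reaches an internal vertex. It therefore uses all of the external edges.

Let $E_n$ be the word spelled by this path, of length $n+d_n+1$. It has two properties.
\begin{enumerate}
\item[(E1)] The first and last $n$-letter subwords of $E_n$ are internal. The others are external and pairwise distinct.
\item[(E2)] Every occurrence in $x$ of an external $n$-letter word lies inside an occurrence of $E_n$.
\end{enumerate}
Let $q_n$ be the number of occurrences of $f$ in $E_n$. By recurrence and (E2), $q_n\to\infty$ along $T$. Hence there are infinitely many pairs $n<N$ of consecutive elements of $T$ with $q_n<q_N$. We claim that $N>|E_n|$ for each such pair.

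Suppose that $N\le|E_n|$, and fix an occurrence of $E_N$ in $x$. By (E2), each of its $q_N$ occurrences of $f$ lies inside an occurrence of $E_n$, in one of $q_n$ possible positions. Two of them must have the same position. Let $v$ be an $N$-letter subword of $E_n$ which covers the $f$ in that position. Then $v$ occurs at two different places in $x$, each covering an occurrence of $f$ inside the fixed $E_N$.

The $N$-letter windows of $x$ which cover such an occurrence of $f$ are consecutive and external, and at least one of them lies inside the fixed $E_N$. The first and last windows of $E_N$ are internal, so all of these windows lie inside $E_N$. Thus the external word $v$ occurs twice in $E_N$, contrary to (E1). This proves the claim.

No integer $i$ with $n<i\le|E_n|=n+d_{n+1}$ belongs to $T$, so $n+1$ has the required property. The last assertions follow by summing and using Lemma~\ref{one}.
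\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

As in \cite{OP}, we treat non-recurrent sequences separately and reduce the recurrent case to that of a fixed point.

\subsubsection{Non-recurrent sequences}

\begin{lemma}\label{nonrec}
If $x$ is not recurrent and $c_n(x)-2n$ is bounded above, then {\rm(i)} or {\rm(ii)} holds.
\end{lemma}

\begin{proof}
Some word occurs only finitely often in $x$, and a subword $w$ covering all of its occurrences occurs exactly once. Write $x=LwR$. For $n\ge|w|$ there are $n-|w|+1$ distinct words of length $n$ containing $w$, and none of them occurs in $L$ or $R$. So there is a constant $C$ with
\begin{equation}\label{LR}
|W_n(L)\cup W_n(R)|\le n+C\quad\text{for all }n.
\end{equation}

Suppose that $R$ is not eventually periodic. For each tail $R'$ of $R$, the sequence $c_n(R')-n$ is nondecreasing and lies between $1$ and $C$. Choose $R'$ so that its limit is as small as possible. Every subword of $R'$ occurs infinitely often in $R'$, since otherwise a later tail would have a smaller limit. Hence $W(R')=W(S)$, where $S=\omega(x)$.

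It follows that $R'$ extends to a point of $S$ which is recurrent and has dense orbit in $S$. Since $c_n(S)\le n+C$, Theorem~\ref{relative} shows that $S$ has no proper subshift. So $S$ is quasi-Sturmian.

In the same way, either $L$ is eventually periodic or it eventually agrees with a point of a quasi-Sturmian subshift $S'$. If both $S$ and $S'$ arise, then $S=S'$. Otherwise the left side of (\ref{LR}) would be at least $2n+2$ for large $n$.
\end{proof}

\subsubsection{Recurrent sequences with a fixed point in the orbit closure}

Call a ruler subshift \textbf{standard} if $P$ is the letter $0$, and $U_0$ begins and ends with nonzero letters and does not contain $0^{a_0}$. In this case we write $u_k$ for $U_k$ and put $h_k=|u_k|$. Discarding finitely many initial terms of $(U_k,a_k,m_k)$ does not change a ruler subshift.

\begin{theorem}\label{fixedpoint}
Suppose that $x$ is recurrent, that $X\supsetneq\{0^\infty\}$, and that $c_n(X)-2n$ is bounded above. Then $X$ is a standard ruler subshift.
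\end{theorem}

\begin{proof}
Call $a\ge1$ a \textbf{gap} if $y0^ay'\in W(X)$ for some nonzero letters $y,y'$. By recurrence there are infinitely many gaps $a_0<a_1<\cdots$. In particular, every $0^n$ is right-special.

An \textbf{$n$-block} is a word $u$ which begins and ends with nonzero letters, does not contain $0^n$, and satisfies $0^nu0^n\in W(X)$. (These play the part of the transition words in \cite{DOP}.) By recurrence, every word of $W(X)$ extends to one which begins and ends with $0^n$. The extension consists of $n$-blocks separated by runs of at least $n$ zeros. Call $k$ \textbf{simple} if there is only one $a_k$-block.

\medskip
Claim 1: Infinitely many $k$ are simple.

Suppose that $u\ne u'$ are $n$-blocks. Neither of $0^nu0^n$ and $0^nu'0^n$ is a prefix of the other. Their longest common prefix is therefore right-special, and one of the following holds.
\begin{enumerate}
\item[(A)] The word $0^n$ has two nonzero followers.
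\item[(B)] Some right-special word of length $n+1$ does not end with $0^n$.
\end{enumerate}
In both cases $s_n\ge2$. So there is only one $n$-block whenever $s_n=1$. The $n$-blocks are the same as the $a_k$-blocks, where $a_k$ is the least gap with $a_k\ge n$. This proves the claim if $s_n=1$ infinitely often.

Otherwise the complexity bound forces $s_n=2$ for all large $n$. The set of letters which can follow $0^n$ and the set of letters which can precede it both decrease with $n$, so they are eventually constant. Let $n$ be a large gap, say $y0^ny'\in W(X)$ with $y,y'\neq0$. Then $y0^{n+1}\in W(X)$, so $y0^n$ is right-special, as is $0^{n+1}$. If (A) holds, then $0^{n+1}$ has at least three followers. If (B) holds, there is a third right-special word of length $n+1$. Both contradict $s_{n+1}=2$, so there is only one $n$-block.

\medskip
Claim 2: If $k\ge1$ is simple and $k+1$ is not, then $c_n-2n>a_{k-1}$ for some $n$.

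Put $a=a_k$ and $b=a_{k+1}$, and let $u$ be the $a$-block. It contains the gap $a_{k-1}$, so $|u|>a_{k-1}$. Every $b$-block has the form $(u0^a)^mu$ with $m\ge0$. Let $v$ be the shortest one.

The word $0^bv0^a$ is right-special. It is followed by $0$ because $v$ is a $b$-block, and by the first letter of $u$ because there is a longer $b$-block. The word $0^av0^b$ is also right-special. Indeed, each maximal run of at least $b$ zeros which follows a nonzero letter is preceded by $0^av$, and there are gaps equal to $b$ and gaps greater than $b$.

Both words have length $N=a+b+|v|$. The first has $N-a$ suffixes containing a nonzero letter, and the second has $N-b$. The two families are disjoint, since their final runs of zeros have different lengths. Adding the words $0^n$ and using (\ref{rs}), we obtain
\[
c_{N+1}\ge2+N+(N-a)+(N-b)=2(N+1)+|v|.
\]
Since $|v|\ge|u|$, the claim follows.

\medskip
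The two claims and the complexity bound show that all large $k$ are simple. Discard the other indices and renumber. If $u_k$ is the $a_k$-block, then $u_{k+1}=(u_k0^{a_k})^{m_k}u_k$, and $m_k\ge1$ because $a_k$ is a gap. Since $0^{a_k}u_k\in W(X)$ for all $k$, the point $0^\infty.u_\infty$ lies in $X$. Conversely, every word of $W(X)$ extends to a word $w$ which begins and ends with nonzero letters, and $w$ is a subword of $u_k$ once $a_k>|w|$. So $X$ is the orbit closure of $0^\infty.u_\infty$.
\end{proof}

The next computation extends the one made in \cite{OP} for $u_0=1$ and $m_k=1$.

\begin{lemma}\label{count}
In a standard ruler subshift, put $r_k=a_k+h_{k+1}-h_k$. Then $(r_k)$ is strictly increasing, and for all large $n$,
\[
s_n=1+\#\{k:a_k<n\le r_k\}.
\]
Moreover, $c_n-2n$ is bounded above if and only if $h_k-a_k$ is.
\end{lemma}

\begin{proof}
First, $r_k=a_k+m_k(a_k+h_k)>a_k+h_k>r_{k-1}$.

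For each $k$, the sequence $0^\infty.u_\infty$ consists of copies of $u_k$ separated by runs of at least $a_k$ zeros, and $u_k$ does not contain $0^{a_k}$. Let $w$ be right-special with $|w|\ge h_0+2a_0$. Then $w$ contains $0^{a_0}$. If it did not end with $0^{a_0}$, the part after its last occurrence of $0^{a_0}$ would be a nonempty proper prefix of $u_00^{a_0}$, and the next letter would be forced. So $w$ ends with $0^{a_0}$, and its followers are exactly $0$ and the first letter of $u_0$.

Every $0^n$ is right-special. Any other $w$ as above ends with a nonzero letter followed by $0^{a_k}$, for some $k$. In each occurrence of $w$, that letter ends the $j$th copy of $u_k$ within a copy of $u_{k+1}$, for some $1\le j\le m_k+1$.
\begin{itemize}
\item If $j\le m_k$, the next letter is nonzero, and the sequence up to the end of $w$ ends with $0(0^{a_k}u_k)^j0^{a_k}$.
\item If $j=m_k+1$, the next letter is $0$, and the sequence up to the end of $w$ ends with $u_k(0^{a_k}u_k)^{m_k}0^{a_k}$.
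\end{itemize}
Thus both followers occur exactly when $w$ is a suffix of $(0^{a_k}u_k)^{m_k}0^{a_k}$. This word has length $r_k$, which gives the formula.

Summing the formula, for large $n$ we have
\[
c_{n+1}=n+\sum_k\#\bigl(\mathbb Z\cap(a_k,r_k]\cap[1,n]\bigr)+\text{const}.
\]
At $n=r_k$ the sum is at least $h_{k+1}-h_0$, so $c_{n+1}-2n\ge h_k-a_k-O(1)$. For $a_k\le n\le a_{k+1}$ it is at most $h_k-h_0+n-a_k$, so $c_{n+1}-2n\le h_k-a_k+O(1)$.
\end{proof}

\subsubsection{Reduction to a fixed point}

Let $X$ be a subshift containing a periodic orbit $M$ with $p$ points. Define a sliding block code $\phi$ as follows. The letter $(\phi z)(i)$ is a new symbol $0$ if $z[i,i+p+1)\in W(M)$. Otherwise it is the word $z[i,i+p+1)$, regarded as a letter. Put $Y=\phi(X)$. This is a variant of a code in \cite{OP}, modified so that it loses no information outside $M$.

\begin{lemma}\label{collapse}
\
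\begin{enumerate}
\item[(a)] $c_{n+p}(X)=c_n(Y)+p-1$ for all $n\ge1$.
\item[(b)] Suppose that $X$ is a ruler subshift with data $(P,U_k,a_k,m_k)$ and that $M$ is the orbit of $P^\infty$. Then, after finitely many terms are discarded, $Y$ is a standard ruler subshift with data $(0,u_k,b_k,m_k)$, where $|u_k|-|U_k|$ and $b_k-pa_k$ are constant.
\item[(c)] If $Y$ is a standard ruler subshift, then $X$ is a ruler subshift.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A word of $W_{p+1}(M)$ is determined by its first $p$ letters, and also by its last $p$ letters. So a word of $W_n(Y)$ containing a nonzero letter has a unique preimage in $W_{n+p}(X)$, recovered by working outwards from that letter. The preimages of $0^n$ are the $p$ words of $W_{n+p}(M)$.

(b) Since $P$ is primitive, its occurrences in a point of $M$ are multiples of $p$ apart. Hence $P^\infty U_0P^\infty\notin M$. The rule defining $\phi$ sends this sequence to $0^\infty u_00^\infty$, where $u_0$ begins and ends with nonzero letters and $|u_0|\le|U_0|+p$.

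In $P^\infty.U_\infty$, the copies of $U_0$ are separated by positive powers of $P$, so a window of length $p+1$ meets at most one of them. Thus $\phi$ writes $u_0$ at a fixed offset from each copy, and $0$ elsewhere. The image is a shift of $0^\infty.u_\infty$, where
\[
u_{k+1}=(u_k0^{b_k})^{m_k}u_k,\qquad b_k=pa_k+|U_0|-|u_0|.
\]
By induction, $|u_k|-|U_k|$ is constant. Starting from an index with $b_k>|u_0|$ makes the data standard.

(c) Let $Y$ have data $(0,u_k,b_k,m_k)$. We may assume that $b_0\ge p$. Choose $z\in X$ with $\phi z=0^\infty.u_\infty$. Put $h=|u_0|$, and let $V$ be the unique preimage of $u_0$, of length $h+p$. Let $P$ and $Q$ consist of its first and last $p$ letters.

Suppose that a copy of $u_0$ starts at $i$ and is followed by exactly $b_k$ zeros. Then $z[i+h,i+h+b_k+p)$ is a word of $W(M)$ which begins with $Q$ and ends with $P$. So $P$ is primitive, and $b_k=\rho+pa_k$, where $a_k\ge1$ and $0\le\rho<p$ is independent of $k$. Moreover,
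\[
z[i,i+h+b_k)=U_0P^{a_k},
\]
where $U_0$ is the prefix of $V$ of length $h+\rho$. To the left of the origin, $z$ is $\ldots PPP$.

Hence $z=P^\infty.U_\infty$, and $U_0$ is not a power of $P$ because $z\notin M$. The orbit closure of $z$ contains $M$ and maps onto $Y$. By (a) it has the same complexity as $X$ at all large lengths, so it equals $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemma~\ref{count} and Lemma~\ref{collapse}(a),(b), a ruler subshift has $c_n-2n$ bounded above exactly when $\sup_k(|U_k|-a_k|P|)<\infty$. In particular, (iii) is sufficient.

In cases (i) and (ii), write $x=LwR$, where $L$ and $R$ are the periodic or quasi-Sturmian tails. At most $n+|w|$ windows of length $n$ lie in neither tail. The tails together have $O(1)$ words of length $n$ in case (i), and $n+O(1)$ in case (ii). So these conditions are also sufficient.

Conversely, suppose that $c_n(x)-2n$ is bounded above. By Lemma~\ref{nonrec}, we may assume that $x$ is recurrent. Let $M\subsetneq X$ be minimal. Theorem~\ref{relative} gives $c_n(X)-c_n(M)-n\to\infty$. Hence $c_n(M)\le n$ for large $n$, and $M$ is a periodic orbit. The sequence $\phi x$ is recurrent, and by Lemma~\ref{collapse}(a) it satisfies the hypotheses of Theorem~\ref{fixedpoint}. By Lemma~\ref{collapse}(c), $X$ is a ruler subshift, and (iii) holds.
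\end{proof}

\subsection{Proofs of Theorems~\ref{functions} and \ref{mainex}}

\begin{proof}[Proof of Theorem~\ref{functions}]
The sequence $0^\infty10^\infty$ has $c_n=n+1$. By Lemma~\ref{count}, the standard ruler subshift with $u_0=1^{h_0}$ realizes (\ref{formula}).

For the converse, apply Theorem~\ref{mainthm}. In case (i), $s_n\ge1$ and $c_n\le n+O(1)$, so $s_n=1$ eventually. In case (ii), Lemma~\ref{one} with $Z=S$ gives $s_n\ge2$ eventually, so $s_n=2$ eventually. This is (\ref{formula}) with $a_k=h_k=3^k$ and $m_k=1$. In case (iii), $s_n(X)=s_{n-p}(Y)$ by Lemma~\ref{collapse}. Lemma~\ref{count} then gives (\ref{formula}) with $b_k+p$ and $|u_k|-p$ in place of $a_k$ and $h_k$, starting from an index with $|u_k|>p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainex}]
Put $u_0=1$ and
\[
u_{k+1}=u_k\,0^{a_k}\,u_k\,0^{a_k+1}\,u_k,\qquad h_k=|u_k|,\qquad N_k=2a_k+1+h_k.
\]
Choose the positive integers $a_k$ recursively so that $g(a_k)\ge2h_k$ and, for $k\ge1$, $a_k>N_{k-1}$. The sequence $x=0^\infty.u_\infty$ is recurrent and not uniformly recurrent.

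Consider the three copies of $u_k$ in a copy of $u_{k+1}$. They are followed by exactly $a_k$, exactly $a_k+1$, and more than $a_k+1$ zeros respectively. They are preceded by more than $a_k+1$, exactly $a_k$, and exactly $a_k+1$ zeros respectively. Comparing them as in Lemma~\ref{count}, the right-special words containing a $1$ are exactly those suffixes of
\[
0^{a_k+1}u_k0^{a_k}\quad\text{and}\quad0^{a_k}u_k0^{a_k+1}
\]
which contain a $1$. So $s_n=2$ for $n=a_k+1$, $s_n=3$ for $a_k+1<n\le N_k$, and $s_n=1$ for $N_k<n\le a_{k+1}$.

For each $k$ there are $2a_k+1+2h_k=h_{k+1}-h_k$ such suffixes, which gives $c_{a_k+1}=a_k+1+h_k$. Therefore, for $a_k<n\le a_{k+1}$,
\[
c_n-2n\le(h_k-a_k-1)+(N_k-a_k-1)=2h_k-1<g(n).
\]

Finally, $s_n-s_{n+1}=2$ whenever $n=N_k$. In a ruler subshift, $s_n-s_{n+1}\le1$ for all large $n$ by Lemmas~\ref{count} and \ref{collapse}, because the $r_k$ are distinct. So $X$ is not a ruler subshift.
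\end{proof}

\subsection{Proof of Theorem~\ref{ineq}}

If $x$ is recurrent, let $Z\subsetneq X$ be a minimal subshift. If it is not, assume by symmetry that $x$ is not eventually periodic to the right, and let $Z=\omega(x)$. In this second case $Z$ is infinite, and $Z\ne X$ because a word occurring finitely often in $x$ is not in $W(Z)$.

If $Z$ is infinite, then $s_n(Z)\ge1$, and Lemma~\ref{one} gives $s_n(X)\ge2$ for all large $n$. Hence $c_n-n\to\infty$, and $c_{n+c_n}\ge3c_n$ for all large $n$.

Otherwise $x$ is recurrent and $Z$ is a periodic orbit, with $p$ points say. Then $c_n=d_n+p$ for $n\ge p$, so $c_n-n\to\infty$ by Theorem~\ref{relative}. For the large $n$ supplied by that theorem, Lemma~\ref{one} gives
\[
c_{n+c_n}=p+d_{n+d_n+p}\ge2p+3d_n=3c_n-p.
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{spectrum}}

\subsubsection{The necessary conditions}

By Theorem~\ref{ineq}, for infinitely many $n$,
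\[
\frac{c_{n+c_n}}{n+c_n}\ge\frac{3(c_n/n)}{1+c_n/n}-o(1).
\]
Since $3t/(1+t)$ increases with $t$, we obtain $\beta\ge3\alpha/(\alpha+1)$.

For (b) we bound the number of times that $s_n$ can increase. The argument is adapted from \cite[Section 3]{KK}, where it is used to count irreducible longest common prefixes in a finite string.

\begin{lemma}\label{variation}
Let $X$ be any subshift with $c_n\le Bn$ for all $n\ge N$, where $B\ge1$ and $N\ge2$. Then $s_{n+1}>s_n$ for at most $4B\log_2(20B)$ values of $n\in[2N,3N-2]$.
\end{lemma}

\begin{proof}
Call a word $w$ \textbf{splitting} if $aw$ is right-special for at least two letters $a$. If $w$ is not splitting, then $\sum_a(\deg aw-1)\le\deg w-1$, where the sum is over those $a$ with $aw\in W(X)$. So by (\ref{rs}) it suffices to bound the number $K$ of splitting words with length in $[2N,3N-2]$.

For $z\in W(X)$ with $N\le|z|\le2N$, let $\mu(z)\ge1$ be the number of words in $W_{4N}(X)$ whose first half ends with $z$. Call $z$ \textbf{sparse} if it has no period at most $N/2$. We first show that
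\begin{equation}\label{sparse}
\mu(z)\le10B\quad\text{if $z$ is sparse.}
\end{equation}
For each word $y$ counted by $\mu(z)$ and each $0\le i<N$, choose a word of $W_{5N}(X)$ containing $y$ at offset $i$. Occurrences of $z$ are more than $N/2$ apart, so no word is chosen more than twice. Hence $N\mu(z)\le2c_{5N}$, which gives (\ref{sparse}).

A word $v$ with $N\le|v|<2N$ has at most one extension $av$ which is not sparse. Indeed, if $av$ and $a'v$ have periods $q,q'\le N/2$, then, numbering the letters of $v$ from $1$,
\[
a=v(q)=v(q+q')=v(q')=a'.
\]
For each such $v$, single out one extension $av\in W(X)$: the non-sparse one if it exists, and otherwise one for which $\mu(av)$ is largest. Call the other extensions \textbf{minor}. Minor words are sparse. If $v$ is sparse, then so are all of its extensions, and so each minor extension satisfies $\mu(av)\le\mu(v)/2$.

Fix $y\in W_{4N}(X)$, and list the minor suffixes of its first half by increasing length. The first has $\mu\le10B$, and $\mu$ drops by a factor of at least $2$ from each to the next. So there are at most $\log_2(20B)$ of them. Summing over $y$ gives
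\begin{equation}\label{minor}
\sum_{z\text{ minor}}\mu(z)\le4BN\log_2(20B).
\end{equation}

Now take one of the $K$ splitting words $w$, and a prefix $v$ of $w$ with $N\le|v|<2N$. There is a letter $a$ such that $aw$ is right-special and $z=av$ is minor. This produces $KN$ distinct pairs $(z,aw)$. For fixed $z$, the words $aw$ are branch points in the tree of extensions of $z$ to the right by at most $2N$ letters. This tree has at most $\mu(z)$ leaves, and so it has fewer than $\mu(z)$ branch points. Thus $KN$ is at most the sum in (\ref{minor}).
\end{proof}

Let $2\le\alpha<\infty$. We may assume that $\beta<B:=\alpha+1$, so that Lemma~\ref{variation} applies for all large $N$. It divides $\{2N,\ldots,3N-1\}$ into at most $5B\log_2(20B)$ intervals on which $s_n$ is nonincreasing. Put $k=\lfloor\alpha\rfloor$, and cut each interval into a part where $s_n\ge k+1$ and a part where $s_n\le k$. The longest part $[i,j)$ satisfies
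\[
\frac{j-i}{j}\ge\eta:=\frac1{30B\log_2(20B)}.
\]

If $s_n\ge k+1$ on $[i,j)$, then
\[
c_j\ge c_i+(k+1)(j-i)\ge\alpha j+(k+1-\alpha)(j-i)-o(N).
\]
If $s_n\le k$ on $[i,j)$, then
\[
c_i\ge c_j-k(j-i)\ge\alpha i+(\alpha-k)(j-i)-o(N).
\]
Letting $N\to\infty$ gives $\beta\ge\alpha+\eta\|\alpha\|$. Since $B\le1.5\alpha$ and $20B\le\alpha^6$, we have $\eta\ge1/(270\,\alpha\log_2\alpha)$, as required.

\subsubsection{A family of examples}

Fix $J\ge1$. Put $e=0$ if $J=1$, and $e=1$ if $J\ge2$. Let $h_0,h_1,\ldots$ be positive integers such that the numbers
\[
a_k=h_{k+J}-h_k-h_{k+e}
\]
are positive and strictly increasing. Take words $u_0,\ldots,u_{J-1}$ of lengths $h_0,\ldots,h_{J-1}$, made of nonzero letters with no letter used twice. Define
\[
u_{k+J}=u_k\,0^{a_k}\,u_{k+e},\qquad x=0^\infty.\lim_{k\to\infty}u_{Jk}.
\]
Then $|u_k|=h_k$ for all $k$.

Unfolding the recursion decomposes $x$ into nested copies of the words $u_k$. Each copy of $u_k$ has a parent. It is either the left part of a copy of $u_{k+J}$ or, if $k\ge e$, the right part of a copy of $u_{k+J-e}$. Since $J$ and $J-e$ are coprime, $u_l$ contains a copy of $u_k$ for all large $l$, and then $u_{l+J}$ contains two. Every subword of $x$ lies in some $0^{a_{Jk-e}}u_{Jk}$, and hence in some $u_l$. So $x$ is recurrent. It has arbitrarily long finite runs of zeros to the right of the origin, so it satisfies the hypotheses of Theorem~\ref{OPthm}.

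\begin{lemma}\label{Jcount}
With $r_k=a_{k-e}+h_k+a_k$, we have, for all $n\ge1$,
\[
s_n(x)=J+\#\{k\ge e:a_k<n\le r_k\}.
\]
\end{lemma}

\begin{proof}
The followers of $0^n$ are $0$ and the first letters of $u_0,\ldots,u_{J-1}$. This accounts for the term $J$.

Let $k\ge e$. A left copy of $u_k$ is followed by exactly $a_k$ zeros, and a right copy is preceded by exactly $a_{k-e}$ zeros. Passing to ancestors shows that a right copy is followed by more than $a_k$ zeros, and that a left copy is preceded by more than $a_{k-e}$. So the surroundings of a left copy and a right copy agree on
\[
R_k=0^{a_{k-e}}u_k0^{a_k}
\]
and differ at the next letter on each side. In particular $R_k$ is right-special.

Conversely, let $w$ contain a nonzero letter, and take two occurrences of $w$ with different followers. In both occurrences, that letter lies at the same place in a copy of the same $u_i$, with $i<J$. Replace the two copies by their parents as long as both are left copies or both are right copies. This process stops, since otherwise the two would eventually be the same initial copy of some $u_{Jk}$, and the occurrences would coincide.

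We reach a left copy and a right copy of some $u_k$, in the same position relative to $w$. Hence $w$ is a suffix of $R_k$ of length greater than $a_k$, and the two followers are $0$ and the first letter of $u_{k+e}$. The final run of zeros in $w$ determines $k$, so $\deg w=2$. The formula now follows from (\ref{rs}).
\end{proof}

We will take $h_k$ to grow locally like $\lambda^k$. Let
\[
\Lambda=\{\lambda>1:\lambda^J>1+\lambda^e\}=(\lambda_*,\infty),
\]
and note that $\lambda_*>1$. For $\lambda\in\Lambda$, put $a=a(\lambda)=\lambda^J-1-\lambda^e$ and $r=r(\lambda)=1+a(1+\lambda^{-e})$. Define
\[
F_\lambda(t)=Jt+\sum_{j\in\mathbb Z}\operatorname{length}\bigl((a\lambda^j,r\lambda^j]\cap(0,t]\bigr).
\]
Then $F_\lambda(\lambda t)=\lambda F_\lambda(t)$. Let $\alpha_J(\lambda)$ and $\beta_J(\lambda)$ be the minimum and maximum of $F_\lambda(t)/t$ over $t>0$.

Write $r/a=\lambda^{q+\theta}$ with $q\ge0$ an integer and $0\le\theta<1$. Put $\tau=(\lambda^\theta-1)/(\lambda-1)$, so that $0\le\tau\le\theta$ by convexity. The slope of $F_\lambda$ is $J+q+1$ on $(a,a\lambda^\theta)$ and $J+q$ on $(a\lambda^\theta,a\lambda)$. Using $F_\lambda(\lambda a)=\lambda F_\lambda(a)$ and evaluating at $a$ and $a\lambda^\theta$, we find
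\[
\alpha_J(\lambda)=J+q+\tau,\qquad\beta_J(\lambda)=J+q+\tau\lambda^{1-\theta}.
\]
Both functions are continuous on $\Lambda$ and tend to $\infty$ as $\lambda\downarrow\lambda_*$. Also,
\begin{equation}\label{width}
\beta_J(\lambda)-\alpha_J(\lambda)=\tau(1-\tau)(\lambda-1)\lambda^{-\theta}\le(\lambda-1)\,\|\alpha_J(\lambda)\|.
\end{equation}

\begin{lemma}\label{path}
For every continuous $\gamma:[0,\infty)\to\Lambda$, the pair
\[
\Bigl(\liminf_{t\to\infty}\alpha_J(\gamma(t)),\ \limsup_{t\to\infty}\beta_J(\gamma(t))\Bigr)
\]
is attained by a sequence in the family above.
\end{lemma}

\begin{proof}
We will choose $0=t_0<t_1<\cdots$ tending slowly to infinity, and a large $h_0$. Put $\lambda_k=\gamma(t_k)$ and $h_{k+1}=\lceil\lambda_kh_k\rceil$. Whatever the choices, $h_{k+1}\ge\lambda_*h_k$.

Fix a compact set $K\subset\Lambda$ and an integer $L\ge1$. Suppose that $\lambda_k\in K$, that $h_k$ is large, and that $\lambda_i$ is close to $\lambda_k$ for $|i-k|\le L+J$. Then for $|j|\le L$, the ratios $a_{k+j}/h_k$ and $r_{k+j}/h_k$, where defined, are as close as we wish to $a(\lambda_k)\lambda_k^j$ and $r(\lambda_k)\lambda_k^j$. The approximation is uniform over $K$. The case $L=1$ gives $0<a_k<a_{k+1}$. So this condition holds for all $k$ if $h_0$ is large and the $t_k$ increase slowly enough.

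For large $L$, the intervals $(a_i,r_i]$ with $|i-k|>L$ have a negligible effect on $c_n$ when $h_k\le n\le h_{k+1}$. Those with $i<k-L$ have total length at most
\[
\sum_{i<k-L}h_{i+J}=O(\lambda_*^{-L}h_k).
\]
Those with $i>k+L$ lie to the right of $a_{k+L}$, which exceeds $h_{k+1}$ if $L$ is large in terms of $K$. The terms of $F_{\lambda_k}$ with $|j|>L$ are negligible for the same reasons.

Now sum the formula of Lemma~\ref{Jcount}. Given $K$ and $\varepsilon>0$, we obtain
\[
\bigl|c_n/h_k-F_{\lambda_k}(n/h_k)\bigr|<\varepsilon\quad\text{for }h_k\le n\le h_{k+1},
\]
provided that $\lambda_k\in K$, that $k$ is large, and that sufficiently many neighboring $\lambda_i$ are sufficiently close to $\lambda_k$. The numbers $n/h_k$ cover $[1,\lambda_k]$ with spacing $1/h_k$. So for large $k$, the minimum and maximum of $c_n/n$ over this range are within $2\varepsilon$ of $\alpha_J(\lambda_k)$ and $\beta_J(\lambda_k)$.

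For each $m\ge1$, impose these requirements with $K=\gamma([0,m+1])$ and $\varepsilon=1/m$ on all $k$ with $t_k\in[m,m+1]$. Require also that $\alpha_J\circ\gamma$ and $\beta_J\circ\gamma$ vary by less than $1/m$ on each such $[t_k,t_{k+1}]$. All of this holds if the steps $t_{k+1}-t_k$ are small enough on $[m-1,m+2]$. Each bounded interval is subject to only finitely many conditions, so they can all be met, and the lemma follows.
\end{proof}

\subsubsection{Choice of parameters}

Let $1<\alpha<\infty$, and suppose that $J$ and $\lambda'\in\Lambda$ satisfy $\alpha_J(\lambda')\le\alpha$. Let $\lambda^+\le\lambda'$ be the least solution of $\alpha_J(\lambda)=\alpha$. Then $\alpha_J\ge\alpha$ on $(\lambda_*,\lambda^+]$. We claim that
\begin{equation}\label{attain}
(\alpha,\beta)\text{ is attainable whenever }\beta_J(\lambda^+)\le\beta\le\infty.
\end{equation}
For finite $\beta$, let $\lambda^-$ be the greatest solution of $\beta_J(\lambda)=\beta$ in $(\lambda_*,\lambda^+]$. Then $\beta_J\le\beta$ on $[\lambda^-,\lambda^+]$. Apply Lemma~\ref{path} to a path which moves back and forth across this interval. For $\beta=\infty$, use a path which alternates between $\lambda^+$ and points tending to $\lambda_*$. This proves (\ref{attain}).

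For (a), take $J=1$. Then $\Lambda=(2,\infty)$ and $r/a=2+1/(\lambda-2)$. For $\lambda<3$ we have $r/a>\lambda$, so $\alpha_1(\lambda)>2$. For $\lambda\ge3$, the formulas above give
\[
\alpha_1(\lambda)=1+\frac1{\lambda-2},\qquad\beta_1(\lambda)=\frac{3\alpha_1(\lambda)}{\alpha_1(\lambda)+1}.
\]
So (\ref{attain}) proves sufficiency for $1<\alpha\le2$. For $\alpha=1$ and $\beta>3/2$, use the same paths with $\lambda^+$ replaced by points tending to $\infty$. For the pair $(1,3/2)$, let $\gamma(t)\to\infty$.

For (b), take $J=\lfloor\alpha/2\rfloor$, so that $2J\le\alpha\le4J$. If $J=1$, put $\lambda'=3$, for which $\alpha_1(\lambda')=2\le\alpha$. If $J\ge2$, put $\lambda'=4^{1/J}\le2$. Then $a=3-\lambda'\ge1$ and $r/a<3<(\lambda')^J$, so
\[
\alpha_J(\lambda')\le J+q+\theta<2J\le\alpha.
\]
In both cases $\lambda^+-1\le\lambda'-1\le2/J\le8/\alpha$. By (\ref{width}), $\beta_J(\lambda^+)\le\alpha+8\|\alpha\|/\alpha$, and (\ref{attain}) completes the proof of Theorem~\ref{spectrum}. \qed

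\end{document}
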